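# Evenness without finite presentation in Dirac geometry, and a question of Bhatt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hesselholt and Pstrągowski proved that étale maps of Dirac rings are even. We remove finite presentation from this theorem in many cases, including all weakly étale maps and all formally étale maps with noetherian or bounded-below target. We determine exactly the noetherian base rings over which every formally étale algebra is even. The counterexamples needed for this classification also yield a non-reduced commutative $\mathbb Q$-algebra with vanishing cotangent complex, answering a question of Bhatt.

## 1. Introduction

A *Dirac ring* is a $\mathbb Z$-graded ring $A=A^{\rm ev}\oplus A^{\rm odd}$ satisfying $ab=(-1)^{|a||b|}ba$. Its ideals and modules are graded, and tensor products carry the Koszul sign. A map $\phi\colon A\to B$ is called:

- *even* if $\mu\colon A\otimes_{A^{\rm ev}}B^{\rm ev}\to B$ is an isomorphism;
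- *formally smooth* (resp. *formally étale*) if $A$-algebra maps from $B$ lift (resp. lift uniquely) along square-zero extensions;
- *étale* if it is formally étale and finitely presented;
- *weakly étale* if $\phi$ and the multiplication $B\otimes_AB\to B$ are flat;
- *acyclic* if it is flat and $HH_n(B/A)=\operatorname{Tor}_n^{B\otimes_AB}(B,B)$ vanishes for $n>0$.

Weakly étale maps are acyclic.

### Previous results

The main theorem of Hesselholt–Pstrągowski [HP, §4.3] states that every étale map is even, and hence flat. Its proof uses finiteness through a Dirac version of Zariski's main theorem. Analogues for finite type maps of superschemes appear in [W, Proposition 1.2.5] and [BHP, §A.6.2].

The étale rigidity theorem [HP, Theorem 4.33] has since been extended by Li [Li] to a relative setting, and by Liang [Lg, Theorem 6.20] to flat $L$-étale maps of $\mathbf E_\infty$-algebras. I know of no extension of the evenness theorem beyond finite presentation.

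Bhatt [B] asked whether an algebra over a field of characteristic zero with vanishing cotangent complex must be ind-étale. Mondal–Mukhopadhyay [MM] proved this for reduced algebras. Gabber constructed a non-reduced example in characteristic $p$ [B], and a non-reduced $\mathbb Q$-algebra satisfying the weaker condition $\Omega=0$ [MS]. To my knowledge, Bhatt's question has remained open.

### New results

**Theorem A.** *Let $\phi\colon A\to B$ be formally smooth or flat. Assume at least one of the following:*

- *(a) $B$ is generated by $A$, $B^{\rm ev}$ and finitely many odd elements (for example, $\phi$ is essentially of finite type);*
- *(b) $B$ is noetherian;*
- *(c) the grading of $B$ is bounded below or bounded above;*
- *(d) $2$ is nilpotent in $B$;*
- *(e) the multiplication $B\otimes_AB\to B$ is flat.*

*Then $\phi$ is even if and only if*
$$\Omega_{B/A}\text{ is generated by the differentials of even elements.}\tag{$*$}$$
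*In particular, a formally étale map satisfying one of (a)–(e) is even.*

**Corollary B.**

1. *Every weakly étale map is even. Extension of scalars is an equivalence from weakly étale $A^{\rm ev}$-algebras to weakly étale $A$-algebras.*
2. *Let $\phi$ be formally smooth and satisfy $(*)$. If $\phi$ is finitely presented, or if $A$ and $B$ are noetherian, then $\phi$ is even and flat.*

The theorem of [HP] is the finitely presented case of (2) with $\Omega_{B/A}=0$. The next theorem says when no hypothesis on $B$ is needed.

**Theorem C.** *Let $A$ be a noetherian Dirac ring. Every formally étale $A$-algebra is even if and only if $2u$ is nilpotent for every homogeneous $u\in A$ of nonzero degree.*

*Moreover, any Dirac ring containing a homogeneous $u$ of nonzero degree with $2u$ not nilpotent has a flat, acyclic, formally étale algebra that is not even.*

Thus, over a Dirac field, all formally étale algebras are even exactly when the field has characteristic $2$ or is concentrated in degree $0$.

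**Theorem D.** *Over every field $k$ of characteristic zero there is a non-reduced local commutative algebra $C$ with $HH_n(C/k)=0$ for all $n>0$, and hence with $L_{C/k}\simeq0$. In particular, $C$ is formally étale but not ind-étale.*

Section 6 records the corresponding extension of étale rigidity.

## 2. The parity derivation

For $\phi\colon A\to B$, put $\bar B=B/A^{\rm odd}B$, $N=\bar B^{\rm odd}$ and $J=N\bar B$. The map $\mu$ is always bijective in even degrees. It is surjective if and only if $J=0$.

The following lemma uses a mod $2$ analogue of the Euler derivation.

**Lemma 2.1.** *If $(*)$ holds, then $J=2J=J^2$, and every homogeneous element of $N$ has square zero. In particular, $J$ is a nil ideal, and it vanishes if it is nilpotent or finitely generated.*

*Proof.* Define $D\colon \bar B\to\bar B/2N^2\bar B$ by $D(b)=0$ for $b$ even and $D(b)=b$ for $b$ odd. The Leibniz rule is clear if one factor is even. If both are odd, then $D(a)b+aD(b)=2ab=0=D(ab)$.

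So $D$ gives an $A$-linear derivation of $B$ that vanishes on $B^{\rm ev}$. By $(*)$ it is zero. Therefore $N=2N^3$, which gives $J=2J=J^2$. A homogeneous $x\in N$ equals $2y$ with $y$ odd, and $2y^2=0$, so $x^2=0$. The remaining assertions follow. ∎

**Lemma 2.2.** *If $J=0$ and $\phi$ is formally smooth or flat, then $\phi$ is even.*

*Proof.* Both cases are essentially in [HP, §§3.1, 4.3]. Put $B'=A\otimes_{A^{\rm ev}}B^{\rm ev}$. The kernel $K$ of the surjection $\mu$ lies in odd degrees, so $K^2=0$ and $A^{\rm odd}K=0$.

If $\phi$ is formally smooth, then $\mu$ has an $A$-algebra section. Its image contains the images of $A$ and $B^{\rm ev}$, so it is surjective and $K=0$.

If $\phi$ is flat, then $K=K/A^{\rm odd}K$ injects into $B'/A^{\rm odd}B'$. The latter lies in even degrees, so again $K=0$. ∎

*Proof of Theorem A.* An even map clearly satisfies $(*)$. Conversely, assume $(*)$. By Lemma 2.2 it suffices to show $J=0$, and we use Lemma 2.1.

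In cases (a) and (b), $J$ is finitely generated. In case (d), use $J=2J$.

In case (c), suppose the grading is bounded below; the other case is symmetric. The ideal $\mathfrak n\subset\bar B$ generated by the elements of negative degree is nilpotent. The image of $J$ in $\bar B/\mathfrak n$ is idempotent and lies in positive degrees, so it is zero. Thus $J\subset\mathfrak n$ is nilpotent.

In case (e), let $I=\ker(B\otimes_AB\to B)$. For homogeneous $x\in I$, flatness gives $(x)=(x)\cap I=xI$. Hence
$$x=xy\quad\text{for some }y\in I\text{ of degree }0.\tag{2.1}$$
The involution $\sigma(b)=(-1)^{|b|}b$ of $\bar B$ is $A$-linear. So there is a ring map $f\colon B\otimes_AB\to\bar B$ with $f(b\otimes b')=\bar b\,\sigma(\bar b')$. Modulo $J$ it is the multiplication, so $f(I)\subset J$. In (2.1), $1-f(y)$ is therefore a unit, and $f(x)=0$. Taking $x=b\otimes1-1\otimes b$ with $b$ odd gives $2\bar b=0$. Thus $J=2J=0$. ∎

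*Proof of Corollary B.* (1) For a weakly étale map, (2.1) gives $\Omega_{B/A}=I/I^2=0$. So the map is even by Theorem A.

Extension of scalars and $(-)^{\rm ev}$ are inverse equivalences between even $A^{\rm ev}$-algebras and even $A$-algebras. The first preserves weak étaleness, and we must check that the second does.

Suppose $\phi$ is even and flat. Let $M\to M'$ be an injection of $A^{\rm ev}$-modules concentrated in even degrees. The kernel $K$ of $A\otimes_{A^{\rm ev}}M\to A\otimes_{A^{\rm ev}}M'$ lies in odd degrees. So does $B\otimes_AK=B^{\rm ev}\otimes_{A^{\rm ev}}K$, which is the kernel of $B\otimes_{A^{\rm ev}}M\to B\otimes_{A^{\rm ev}}M'$. Taking even parts shows that $\phi^{\rm ev}$ is flat. The same argument applies to the even map $B\otimes_AB\to B$, whose even part is $B^{\rm ev}\otimes_{A^{\rm ev}}B^{\rm ev}\to B^{\rm ev}$.

(2) The map is even by Theorem A. Write $B^{\rm ev}=P/I$, with $P$ a polynomial $A^{\rm ev}$-algebra on even homogeneous generators. The square-zero extension $A\otimes_{A^{\rm ev}}P/I^2\to B$ has a section, whose even part is a section of $P/I^2\to B^{\rm ev}$. Hence $\phi^{\rm ev}$ is formally smooth as a map of ungraded rings.

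If $\phi$ is finitely presented, so is $\phi^{\rm ev}$, because $\phi$ is even [HP, §3.2]. Then $\phi^{\rm ev}$ is smooth, and hence flat.

If $A$ is noetherian, the identity $\mathfrak b=(\mathfrak bA)^{\rm ev}$ gives the ascending chain condition for graded ideals $\mathfrak b\subset A^{\rm ev}$. So the ungraded ring $A^{\rm ev}$ is noetherian [BH, Theorem 1.5.5]. The same holds for $B$, and a formally smooth map of noetherian rings is flat [EGA, $0_{\rm IV}$, 19.7.1].

In both cases $\phi$ is a base change of the flat map $\phi^{\rm ev}$. ∎

*Proof of the "if" part of Theorem C.* First suppose that $A$ is concentrated in degree $0$ and $\Omega_{B/A}=0$. We claim that $B$ is concentrated in degree $0$.

The derivation $b\mapsto|b|\,b$ vanishes, so $nB_n=0$. Let $p$ be a prime. If the degrees occurring in $B/pB$ generated $e\mathbb Z$ with $e\ne0$, then $b\mapsto(|b|/e)b$ would be a nonzero derivation of $B/pB$. So $B_n=pB_n$ for all primes $p$ and all $n\neq0$. Hence $B_n=nB_n=0$ for $n\ne 0$.

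In general, let $\mathfrak a\subset A$ be generated by the homogeneous elements of nonzero degree. The hypotheses imply that $2\mathfrak a$ is nilpotent. If $B$ is formally étale over $A$, the claim applied to $A/\mathfrak a\to B/\mathfrak aB$ gives $J\subset\mathfrak a\bar B$. Thus $J=2J\subset2\mathfrak a\bar B$ is nilpotent, and Lemmas 2.1 and 2.2 apply. ∎

## 3. Reduction to superalgebras

A *superalgebra* is a $\mathbb Z/2$-graded algebra that is commutative with the Koszul sign. We write $H_*(C,M)$ for Hochschild homology with coefficients in $M$. Sections 4 and 5 prove the following.

**Theorem 3.1.** *Over $\mathbb Q$, and over $\mathbb F_p$ for $p$ odd, there is an acyclic superalgebra $C$ with $C^{\rm odd}\neq0$.*

We first deduce the rest of Theorem C. Let $C$ be an acyclic superalgebra that is free over a commutative ring $k$. Then $C\otimes^L_{C\otimes_kC}C\simeq C$. So for every $C$-module $M$,
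$$\operatorname{Ext}^n_{C\otimes_kC}(C,M)=\operatorname{Ext}^n_C(C,M)=0\qquad(n>0).\tag{3.1}$$
For $n=1,2$ this says that derivations vanish and square-zero extensions split. Thus $C$ is formally étale over $k$.

**Lifting to $\mathbb Z/p^a$.** Let $C$ be the example over $\mathbb F_p$, and suppose it has been lifted to a superalgebra that is free over $\mathbb Z/p^j$. Lift the unital multiplication arbitrarily to a free graded $\mathbb Z/p^{j+1}$-module $\tilde C$.

The associator is a Hochschild $3$-cocycle of $C$ with values in $p^j\tilde C\cong C$. By (3.1), the multiplication can be corrected to be associative. For homogeneous $x$, the supercommutator $[x,-]$ then induces a derivation $C\to p^j\tilde C$, which vanishes by (3.1). So $\tilde C$ is a superalgebra. It is acyclic, since the graded pieces of the $p$-adic filtration on its Hochschild complex are copies of the Hochschild complex of $C$.

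*End of the proof of Theorem C.* Suppose $|u|\neq0$ and $2u$ is not nilpotent. The ring $A[\frac12,u^{-2}]$ is nonzero. It therefore has a nonzero localization $A'$ that is an algebra over $k=\mathbb Q$ or over $k=\mathbb Z/p^a$ with $p$ odd. Write $|u|=2^jd$ with $d$ odd, and put
$$A''=A'[v]/(v^{2^j}-u^2),\qquad |v|=2d.$$
The defining polynomial is monic with invertible derivative. Hence $A''\ne0$, and $A\to A''$ is both weakly étale and formally étale.

Let $C$ be a $k$-free acyclic superalgebra with $C^{\rm odd}\ne0$. Form the Dirac ring
$$C^\sharp=\bigoplus_{i\in\mathbb Z}C_{i\bmod2}\,z^i,\qquad C_{i\bmod2}\,z^i\text{ in degree }id.$$
It is a free module over $k[v^{\pm1}]$, where $v=z^2$. It is acyclic over $k[v^{\pm1}]$, because its Hochschild complex is the same periodization of that of $C$. It is also formally étale: $k[v^{\pm1}]$-algebra maps $C^\sharp\to E$ correspond to superalgebra maps $C\to E_0\oplus E_d$, where products of odd elements are divided by $v$.

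Put $B=A''\otimes_{k[v^{\pm1}]}C^\sharp$. It is flat and formally étale over $A$. Since $B\otimes_AB\to B\otimes_{A''}B$ is a flat surjection, $HH_*(B/A)=HH_*(B/A'')$, so $B$ is acyclic.

Choose a residue Dirac field $K$ of $A''$. Since $2$ is invertible, $K^{\rm odd}=0$. The map $B\to K\otimes_{k[v^{\pm1}]}C^\sharp$ kills $A^{\rm odd}$ but not $B^{\rm odd}$. So $B$ is not even. ∎

## 4. Odd characteristic

We work over $\mathbb F_p$ with $p$ odd. The tree construction below is inspired by Gabber's example in [B].

Order the words in $\{1,2,3\}^n$ lexicographically. Let $T_n$ be the exterior algebra on odd generators $x_w$ indexed by these words. Let $S_n$ be the polynomial algebra on even generators $a_{vw}$ for $v<w$. Define
$$\pi_n\colon S_n\to T_n,\quad a_{vw}\mapsto x_vx_w;\qquad T_n\hookrightarrow T_{n+1},\quad x_w\mapsto x_{w1}x_{w2}x_{w3}.$$
For $v<w$, abbreviate the words $v1,v2,v3,w1,w2,w3$ to $1,\dots,6$. Define $S_n\to S_{n+1}$ by
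$$a_{vw}\mapsto F_{vw}=\tfrac12\left(a_{12}a_{36}a_{45}+a_{14}a_{23}a_{56}+a_{13}a_{25}a_{46}+a_{14}a_{25}a_{36}\right).$$
Under $\pi_{n+1}$, the four monomials map to $x_1\cdots x_6$ with signs $+,+,+,-$. So the $\pi_n$ are compatible and define a map of colimits $\pi\colon S\to T$.

**Lemma 4.1.** *The map $T\otimes_S\Omega_S\to\Omega_T$ is an isomorphism.*

*Proof.* Define the $T$-linear map $h_n\colon T\otimes_{T_n}\Omega_{T_n}\to T\otimes_{S_{n+1}}\Omega_{S_{n+1}}$ by
$$h_n(dx_v)=\tfrac12(x_3\,da_{12}-x_2\,da_{13}+x_1\,da_{23}).$$
Its image under $d\pi_{n+1}$ is $d(x_1x_2x_3)$, since each Leibniz term occurs twice inside the parentheses.

In $T$, the partial derivatives of $2F_{vw}$ with respect to $a_{14},a_{25},a_{36}$ vanish. Those with respect to $a_{12},a_{13},a_{23},a_{45},a_{46},a_{56}$ are
$$x_3x_w,\quad -x_2x_w,\quad x_1x_w,\quad x_vx_6,\quad -x_vx_5,\quad x_vx_4.$$
Hence $dF_{vw}=h_n(dx_v)\,x_w+x_v\,h_n(dx_w)$.

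So $d\pi_{n+1}\circ h_n$ and $h_n\circ d\pi_n$ are the transition maps of the two direct systems. The map of colimits is therefore an isomorphism. ∎

**Lemma 4.2.** *The map $H_*(S,T)\to HH_*(T)$ is an isomorphism.*

*Proof.* For any superalgebra map $F\to T$ there is a natural map
$$H_q(F,T)\to(T\otimes_F\Omega_F)^{\otimes_Tq},\qquad y\otimes f_1\otimes\dots\otimes f_q\mapsto y\,df_1\otimes\dots\otimes df_q.$$
Call a tensor antisymmetric if the symmetric group, acting with Koszul signs, acts on it by the sign character.

Suppose $F$ is $S_n$ or $T_n$, with space of generators $E$. The Koszul resolution gives $H_q(F,T)=T\otimes K_q$, where $K_q\subset E^{\otimes q}$ is the space of antisymmetric tensors. So the displayed map is an isomorphism onto the antisymmetric tensors. Passing to filtered colimits, the same holds for $F=S$ and $F=T$. Now apply Lemma 4.1. ∎

*Proof of Theorem 3.1 over $\mathbb F_p$.* Let $P$ be the colimit perfection of $S$. Since $S$ is a filtered colimit of polynomial rings, $P$ is faithfully flat over $S$. Also, $P$ is a filtered colimit of polynomial rings with $\Omega_P=0$. So $P$ is acyclic over $\mathbb F_p$, by the Hochschild–Kostant–Rosenberg theorem.

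Put $C=T\otimes_SP$. It contains $T$, so $C^{\rm odd}\neq0$.

Write $\mathsf H(-)$ for the Hochschild simplicial algebra. By Lemma 4.2, $T\otimes_S\mathsf H(S)\to\mathsf H(T)$ is a weak equivalence of simplicial $\mathsf H(S)$-modules. Tensoring over $\mathsf H(S)$ with the degreewise flat module $\mathsf H(P)$ preserves weak equivalences [I, I.3.3.2]. Thus $T\otimes_S\mathsf H(P)\to\mathsf H(C)$ is a weak equivalence.

Finally, $\mathsf H(P)\to P$ is a resolution of a flat $S$-module by flat $S$-modules. Hence $T\otimes_S\mathsf H(P)\simeq C$, and $C$ is acyclic. ∎

## 5. Characteristic zero

There is no perfection in characteristic zero. Instead we kill Hochschild classes one at a time, as Gabber killed differentials in [MS]. We first kill a class in a noncommutative algebra, and then return to commutative algebras by taking traces of matrices.

In this section, Hochschild homology and unadorned tensor products are over $\mathbb Q$, and $R$ is a commutative $\mathbb Q$-algebra. We use the standard properties of $HH$ [Lo, Chapter 1 and §4.2]:

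- Morita invariance, through the generalized trace $\operatorname{tr}$;
- invariance under inner automorphisms;
- the Künneth formula;
- compatibility with finite products, filtered colimits and central localization.

Let $\Gamma$ be an associative unital $R$-algebra. A *trace* on $\Gamma$ is an $R$-linear map $\tau\colon\Gamma\to R$ with $\tau(xy)=\tau(yx)$.

The shuffle product makes $HH_*(\Gamma)$ an $HH_*(R)$-module. For $\gamma\in\Gamma$ and $c=[\sum a_0\otimes\dots\otimes a_n]$, we have
$$c\cdot[\gamma]=\Big[\sum a_0\gamma\otimes a_1\otimes\dots\otimes a_n\Big].$$
A non-unital $R$-algebra map $\Gamma'\to\Gamma$ also induces an $HH_*(R)$-linear map, since it extends to a unital map $\Gamma'\times R\to\Gamma$.

We need two published theorems.

**Goodwillie's theorem** [G, Main Theorem]. *Let $GL_m(R)$ act on $M_m(R)$ by conjugation. The chain map*
$$(w;g_1,\dots,g_n)\mapsto\operatorname{tr}\big((g_1\cdots g_n)^{-1}w\otimes g_1\otimes\dots\otimes g_n\big)$$
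*induces a surjection $\operatorname{colim}_mH_n(GL_m(R);M_m(R))\to HH_n(R)$.*

Goodwillie identifies the source with $\bigoplus_{i+j=n}H_i(GL(R))\otimes HH_j(R)$, and this map with the projection onto $i=0$.

**Procesi's theorem** [P]. *Let $U$ be a $\mathbb Q$-algebra and $\theta$ a linear map from $U$ to its centre such that*
$$\theta(uv)=\theta(vu),\qquad\theta(\theta(u)v)=\theta(u)\theta(v),\qquad\theta(1)=r\in\mathbb Z_{>0}.$$
*Define $\sigma_i(u)$ from the "power sums" $\theta(u^j)$ by Newton's formulas, and put $\chi_u(Z)=\sum_{i=0}^r(-1)^i\sigma_i(u)Z^{r-i}$. Suppose $\chi_u(u)=0$ for all $u$. Then there are a commutative $\mathbb Q$-algebra $R'$ and an embedding $\rho\colon U\to M_r(R')$ with $\rho(\theta(u))=\operatorname{tr}(\rho(u))\cdot1$.*

### 5.1 Killing a class in a noncommutative algebra

The first lemma adapts the cone ring and Eilenberg swindle of Karoubi and Wagoner.

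**Lemma 5.1.** *Let $\tau$ be a trace on $\Gamma'$ that vanishes on a unital $R$-subalgebra $\Gamma''$. There are an $R$-algebra $\Gamma$ with a trace and a trace-preserving non-unital $R$-algebra map $j\colon\Gamma'\to\Gamma$ such that $HH_*(\Gamma'')\to HH_*(\Gamma)$ is zero.*

*Proof.* Let $\Gamma$ be the algebra of $\mathbb N\times\mathbb N$ matrices over $\Gamma'$ that have finitely many nonzero entries in each row and column, and all but finitely many entries in $\Gamma''$. Let $j$ be the upper left corner inclusion.

Put $\tau(X)=\sum_i\tau(X_{ii})$, a finite sum. In $\tau(XY)=\sum_{i,l}\tau(X_{il}Y_{li})$ only finitely many terms are nonzero. So $\tau(XY)=\tau(YX)$.

Define $\delta,\delta'\colon\Gamma''\to\Gamma$ by
$$\delta(x)=\operatorname{diag}(x,x,\dots),\qquad\delta'(x)=\operatorname{diag}(0,x,x,\dots).$$
Since $\delta$ is the orthogonal sum of $j$ and $\delta'$, we have $\delta_*=j_*+\delta'_*$ on $HH_*(\Gamma'')$.

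The shift matrices $u,v\in\Gamma$ satisfy $vu=1$ and $\delta'=u\delta v$. The invertible matrix
$$\begin{pmatrix}u&1-uv\\0&v\end{pmatrix},\quad\text{with inverse}\quad\begin{pmatrix}v&0\\1-uv&u\end{pmatrix},$$
conjugates $\operatorname{diag}(\delta,0)$ to $\operatorname{diag}(\delta',0)$. So $\delta_*=\delta'_*$, and $j_*=0$ on $HH_*(\Gamma'')$. ∎

**Proposition 5.2.** *Let $c\in HH_n(R)$ with $n\ge1$. There are an $R$-algebra $\Gamma$, a trace $\tau$ and an element $\gamma\in\Gamma$ with $\tau(\gamma)=1$ and $c\cdot[\gamma]=0$.*

*Proof.* We use induction on $n$.

*Step 1: a traceless cycle.* By Goodwillie's theorem, $c$ comes from a cycle $z=\sum(w;g_1,\dots,g_n)$ of a subgroup $G\subset GL_m(R)$. Replace each $g$ by $\operatorname{diag}(g,1)$ and each $w$ by $\operatorname{diag}(w,-\operatorname{tr}w)$. The result is again a cycle, and its image changes only by a degenerate cycle. So we may assume that every $w$ has trace zero.

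*Step 2: twisting by the group ring.* As in Fell's absorption principle, put $\hat g=g\,[g]$ in the group ring $M_m(R)[G]$. Then
$$\hat z=\sum(\hat g_1\cdots\hat g_n)^{-1}w\otimes\hat g_1\otimes\dots\otimes\hat g_n$$
is a Hochschild cycle. Write $M_m(R)[G]=R\otimes E$ with $E=M_m(\mathbb Q)[G]$. Decompose $[\hat z]$ in $\bigoplus_iHH_i(R)\otimes HH_{n-i}(E)$.

The component with $i=0$ is computed by the chain map
$$X_0[g_0]\otimes\dots\otimes X_n[g_n]\mapsto\operatorname{tr}(X_0\cdots X_n)\otimes[g_0]\otimes\dots\otimes[g_n].$$
It vanishes because $\operatorname{tr}w=0$.

The Hochschild complex of a group ring splits according to the conjugacy class of $g_0\cdots g_n$, and $\hat z$ lies in the summand of the identity. So the component with $i=n$ lies in $HH_n(R)\otimes[e_{11}]$, where $e_{11}$ is the matrix unit. The augmentation $[g]\mapsto1$ shows that it equals $c\times[e_{11}]$. Thus
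$$[\hat z]=c\times[e_{11}]+\sum_lc_l\times h_l,\qquad0<\deg c_l<n,\tag{5.1}$$
where the sum is finite.

*Step 3: removing the lower terms.* Apply the inductive hypothesis to each $c_l$, and tensor the resulting algebras over $R$. This gives $(\Gamma_1,\tau_1,\gamma_1)$ with $\tau_1(\gamma_1)=1$ and $c_l\cdot[\gamma_1]=0$ for all $l$. If the sum is empty, take $(R,\mathrm{id},1)$. Put
$$\Gamma'=M_m(\Gamma_1)[G][\epsilon]/(\epsilon^2),\qquad\gamma'=\epsilon\gamma_1e_{11}.$$
Define a trace $\tau'$ on $\Gamma'$ by applying $\tau_1\circ\operatorname{tr}$ to the coefficient of $\epsilon[1]$. Then $\tau'(\gamma')=1$.

Let $\Gamma''$ be the $R$-span of the elements $\hat g$ and $\epsilon\gamma_1\hat gw$, for $g\in G$ and traceless $w\in M_m(R)$. It is a subalgebra, because $\epsilon^2=0$ and conjugation preserves traces. By construction $\tau'(\Gamma'')=0$.

The element $\epsilon\gamma_1$ commutes with $M_m(R)[G]$. Multiplying the zeroth tensor factor of $\hat z$ by it therefore gives a Hochschild cycle of $\Gamma''$. Its class in $HH_n(\Gamma')$ is the image of $[\hat z]\times[\epsilon\gamma_1]$ under multiplication. By (5.1), this class is
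$$c\cdot[\gamma']+\sum_l\pm h_l\times\big(c_l\cdot[\epsilon\gamma_1]\big)=c\cdot[\gamma'].$$
So $c\cdot[\gamma']$ comes from $HH_n(\Gamma'')$. Apply Lemma 5.1 and take $\gamma=j(\gamma')$. ∎

### 5.2 Returning to commutative algebras

**Proposition 5.3.** *Let $c\in HH_n(R)$ with $n\geq1$. There is an integer $\ell\geq1$ with the following property. For every nilpotent $s\in R$, there is an injection of commutative rings $R\to R'$ such that $s^\ell c=0$ in $HH_n(R')$.*

It is essential that $\ell$ does not depend on $s$.

*Proof.* Take $(\Gamma,\tau,\gamma)$ as in Proposition 5.2. For $s\in R$, let $\Gamma\langle s\rangle$ be the $R$-algebra $R\oplus\Gamma$ with product
$$(a,x)(b,y)=(ab,\ ay+bx+sxy).$$
The same construction over the polynomial ring $R[Y]$ gives $U=\Gamma[Y]\langle Y\rangle$. The map $(a,x)\mapsto(a,a+Yx)$ induces an isomorphism
$$U[Y^{-1}]\cong R[Y^{\pm1}]\times\Gamma[Y^{\pm1}].$$
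Under it, $c\cdot[(0,\gamma)]$ maps to $(0,Yc\cdot[\gamma])=0$. Since $HH$ commutes with central localization, $c\cdot[(0,Y^{\ell-1}\gamma)]=0$ in $HH_n(U)$ for some $\ell\ge1$. Specializing $Y$ gives, for every $s\in R$,
$$c\cdot[(0,s^{\ell-1}\gamma)]=0\quad\text{in }HH_n(\Gamma\langle s\rangle).\tag{5.2}$$

Now suppose $s^{r-1}=0$ with $r\geq2$. Define $\theta(a,x)=ra+s\tau(x)\in R\subset\Gamma\langle s\rangle$. This is an $R$-linear trace with $\theta(1)=r$. We check the Cayley–Hamilton identity.

For $\xi=(0,x)$ and $j\geq1$, we have $\xi^j=(0,s^{j-1}x^j)$ and $\theta(\xi^j)\in s^jR$. Hence $\sigma_i(\xi)\in s^iR$. Every term of $\chi_\xi(\xi)$ is thus divisible by $s^{r-1}$, so $\chi_\xi(\xi)=0$.

For $a\in R$,
$$\theta((a+\xi)^j)=\sum_i\binom ji a^{j-i}\theta(\xi^i),\qquad\theta(\xi^0)=r.$$
These are the formulas for the power sums of $r$ variables under translation by $a$. The first $r$ power sums are algebraically independent, so $\chi_{a+\xi}(Z)=\chi_\xi(Z-a)$. Hence $\chi_{a+\xi}(a+\xi)=0$.

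Procesi's theorem now gives a trace-preserving embedding $\rho\colon\Gamma\langle s\rangle\to M_r(R')$. Each $a\in R$ equals $\theta(a)/r$, so it maps to a scalar matrix. This defines an injection $R\to R'$. Apply $\rho$ and the generalized trace to (5.2):
$$0=\theta(0,s^{\ell-1}\gamma)\,c=s^\ell c\quad\text{in }HH_n(R').\qquad∎$$

Let $V=\mathbb Q[t^q:q\in\mathbb Q_{\ge0}]$ and $\mathfrak m=(t^q:q>0)$. The ideal $\mathfrak m$ is an increasing union of principal ideals. It is flat, and $\mathfrak m\otimes_V\mathfrak m=\mathfrak m^2=\mathfrak m$. The $V$-modules killed by $\mathfrak m$ are therefore closed under extensions, and $\mathfrak m\otimes_V-$ kills them.

**Corollary 5.4.** *Every commutative $V/(t)$-algebra $R$ embeds in a commutative algebra $R_\infty$ with $\mathfrak m\,HH_n(R_\infty)=0$ for all $n>0$.*

*Proof.* Given a class $c$ of positive degree and a rational $q>0$, apply Proposition 5.3 with $s=t^{q/\ell}$. This gives an extension in which $t^qc=0$.

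Well-order the pairs $(c,q)$ and iterate, taking unions at limit ordinals. We obtain $R\subset R_1$ such that $\mathfrak m$ kills the image of $HH_{>0}(R)$. Repeat to get $R_1\subset R_2\subset\cdots$, and let $R_\infty$ be the union. ∎

### 5.3 From almost vanishing to vanishing

The next construction is the functor $(-)_{!!}$ of Gabber–Ramero [GR, §2.2].

**Lemma 5.5.** *Let $Q$ be a $V$-superalgebra with $\mathfrak m\,HH_n(Q)=0$ for $n>0$. Let $I=\mathfrak m\otimes_VQ$, and let $C=\mathbb Q\oplus I$ be its unitalization. Then $C$ is acyclic over $\mathbb Q$.*

*Proof.* There are algebra maps $V=\mathbb Q\oplus\mathfrak m\to C\to Q$, and $\mathfrak m\otimes_VC=I$. So $I$ is flat over $C$ and $I\otimes_C\mathbb Q=0$. Therefore
$$H_n(C,\mathbb Q)=\operatorname{Tor}^C_n(\mathbb Q,\mathbb Q)=0\qquad(n>0).$$

Let $F_\bullet\to Q$ be a free resolution over $Q\otimes Q$. Then $F'_\bullet=(\mathfrak m\otimes\mathfrak m)\otimes_{V\otimes V}F_\bullet$ is a resolution of $I$. Its terms are sums of copies of $I\otimes I$, up to parity, so they are flat over $C\otimes C$. The map
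$$C\otimes_{C\otimes C}F'_\bullet\to Q\otimes_{Q\otimes Q}F'_\bullet$$
is an isomorphism, since both functors send $I\otimes I$ to $I$. Hence
$$H_n(C,I)=\mathfrak m\otimes_VHH_n(Q)=0\qquad(n>0).$$
The exact sequence $0\to I\to C\to\mathbb Q\to0$ finishes the proof. ∎

*Proof of Theorem D.* Apply Corollary 5.4 to $R=V/(t)$, and Lemma 5.5 to $Q=R_\infty$. We obtain an acyclic commutative algebra $C=\mathbb Q\oplus I$.

The ideal $I$ is nonzero, because $t^{1/2}\otimes1$ maps to $t^{1/2}\ne0$ in $Q$. Every element of $I$ has the form $t^q\otimes b$ with $q>0$. For $Nq>1$, its $N$th power is $t^{Nq-1}\otimes tb^N=0$. So $C$ is local and non-reduced.

For any field $k$ of characteristic zero, $k\otimes C$ has the same properties over $k$. In characteristic zero, $H_{n-1}$ of the cotangent complex is a direct summand of $HH_n$ [Q, §8]. So the cotangent complex vanishes. Finally, ind-étale algebras over a field are reduced. ∎

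### 5.4 Adding odd elements

**Lemma 5.6.** *Let $Q$ be a $V$-superalgebra in which the image of every element of $\mathfrak m$ is a sum of products of two odd elements. If $\mathfrak m$ kills $HH_{>0}(Q^{\rm ev})$, then it kills $HH_{>0}(Q)$.*

*Proof.* Put $R=Q^{\rm ev}$. Let $s\in\mathfrak m$, and write $s=\sum x_iy_i$ with $x_i,y_i$ odd. For odd $z$ we have $sz=\sum x_i(y_iz)$ with $y_iz\in R$. So multiplication by $s$ on $Q$ factors through a free $R$-module.

Consider the change-of-rings spectral sequence
$$E^2_{ij}=\operatorname{Tor}_i^{Q\otimes Q}\big(\operatorname{Tor}_j^{R\otimes R}(R,Q\otimes Q),\,Q\big)\Longrightarrow H_{i+j}(R,Q).$$
For $s,s'\in\mathfrak m$, multiplication by $s\otimes s'$ on $Q\otimes Q$ factors through a free $R\otimes R$-module. So $\mathfrak m^2=\mathfrak m$ kills $E^2_{ij}$ for $j>0$.

Multiplication by $s$ on $H_n(R,Q)$ factors through a sum of copies of $HH_n(R)$. So $\mathfrak m$ also kills the abutment in positive degrees. It follows that $\mathfrak m$ kills
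$$E^2_{n0}=\operatorname{Tor}_n^{Q\otimes Q}(Q\otimes_RQ,Q)\qquad(n>0).$$

Put $e=s\otimes1+\sum x_i\otimes y_i\in Q\otimes_RQ$. For odd $z$,
$$(z\otimes1)e=sz\otimes1+1\otimes sz=e(1\otimes z).$$
So $1\mapsto e$ defines a $Q\otimes Q$-linear map $Q\to Q\otimes_RQ$. Its composite with multiplication is $2s$. Thus multiplication by $2s$ on $HH_n(Q)$ factors through $E^2_{n0}$. Hence $\mathfrak m^2=\mathfrak m$ kills $HH_n(Q)$ for $n>0$. ∎

*Proof of Theorem 3.1 over $\mathbb Q$.* Let $\Lambda_r$ be the exterior algebra on odd generators $x_1,y_1,\dots,x_r,y_r$. The map
$$\mathbb Q[s]/(s^{r+1})\to\Lambda_r,\qquad s\mapsto\sum x_iy_i,$$
is injective, because $s^r\mapsto r!\prod x_iy_i\neq0$. It splits as a map of modules, because its source is self-injective.

Start with $Q_0=V/(t)$, and define
$$Q_r=Q_{r-1}\otimes_{\mathbb Q[s]/(s^{r+1})}\Lambda_r,\qquad s\mapsto t^{1/(r+1)}\in Q_{r-1}.$$
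The splittings show that the maps $Q_{r-1}\to Q_r$ are injective. Let $Q'$ be their union, and let $R=(Q')^{\rm ev}$. Choose $R\subset R_\infty$ as in Corollary 5.4, and put $Q=Q'\otimes_RR_\infty$.

Then $Q^{\rm ev}=R_\infty$, and $Q$ satisfies the hypotheses of Lemma 5.6. By Lemma 5.5, $C=\mathbb Q\oplus(\mathfrak m\otimes_VQ)$ is acyclic.

Write $t^{1/4}=\sum x_iy_i$ in $Q$, with $x_i,y_i$ odd. The element $\sum(t^{1/8}\otimes x_i)(t^{1/8}\otimes y_i)$ of $C$ maps to $t^{1/2}\neq0$ in $Q$. So $C^{\rm odd}\ne0$. ∎

This completes the proofs of Theorems A, C and D.

## 6. Rigidity

The obstruction theory used in [HP] needs only acyclicity. It therefore applies to weakly étale algebras and to the non-even algebras of Theorem C. For $r=\infty$, compare [Lg, Theorem 6.20].

**Proposition 6.1.** *Let $E$ be an $\mathbf E_{r+1}$-ring, with $1\le r\le\infty$. The functor $\pi_*$ is an equivalence from the $\infty$-category of $\mathbf E_r$-$E$-algebras whose homotopy is an acyclic Dirac $\pi_*E$-algebra to the category of acyclic Dirac $\pi_*E$-algebras.*

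*Proof.* Put $A=\pi_*E$. The proof of [HP, Theorem 4.33] expresses $\mathbf E_r$-$E$-algebras as the limit of a tower whose bottom stage consists of $\mathbf E_r$-algebras in graded $A$-modules. Over a Dirac algebra $B$, the obstructions to lifting objects and maps, and the homotopy groups of spaces of lifts, lie in groups $\operatorname{Ext}^*(L^{\mathbf E_r}_{B/A},M)$. Here $M$ is a shift of $B$ or of the target Dirac algebra. It suffices to show that these groups vanish when $B$ is acyclic.

For $r=1$, the cotangent complex is $I=\ker(B\otimes_AB\to B)$. The groups are $\operatorname{Ext}^*_B(B\otimes^L_{B\otimes_AB}I,M)$, and $B\otimes^L_{B\otimes_AB}I=0$ by acyclicity.

For $2\le r<\infty$, the object $\Sigma^rL^{\mathbf E_r}_{B/A}$ is the cofiber of $B^{\otimes_AS^{r-1}}\to B$ [HP, proof of Proposition 4.35]. For $r=2$ this map is an equivalence by acyclicity. For larger $r$ it is an equivalence by induction, using $S^{r-1}=\Sigma S^{r-2}$. Finally, $L^{\mathbf E_\infty}_{B/A}=\operatorname{colim}_rL^{\mathbf E_r}_{B/A}=0$. ∎
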